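\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,theorem}
\theoremstyle{plain}
\theorembodyfont{\itshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}\def\K{\mathcal{K}}\def\M{\mathcal{M}}\def\E{\mathcal{E}}
\def\Sol{\mathcal{S}}\def\PVI{\mathrm{P}_{\mathrm{VI}}}\def\rh{\mathrm{rh}}
\def\Tr{\mathrm{Tr}\,}\def\a{\alpha}\def\b{\beta}\def\ga{\gamma}
\def\k{\kappa}\def\si{\sigma}\def\th{\theta}\def\ve{\varepsilon}
\def\G{\Gamma}\def\ol{\overline}\def\wt{\widetilde}
\def\qed{\hfill$\Box$\par\medskip}

\title{\bf Conics on Cubic Surfaces and \\[2mm]
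the Topological Rigidity of Painlev\'e V\!I}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify the sixth Painlev\'e equations up to homeomorphism, for
{\sl all} parameters. Two of them are topologically equivalent if and only
if they differ by an Okamoto transformation, possibly composed with complex
conjugation. The rigidity is in fact local. Take an arbitrarily small open
set of initial conditions that meets the chaotic set, and retain only its
topology and the relation of lying on the same solution. These data already
determine the equation. The proof recovers the twist flows of the cubic
surface from limits of monodromy maps, and then the surface from its flows.
The same method shows that the topology of a generic Garnier system
determines its exponents up to signs, integer shifts, permutation and
conjugation.
\end{abstract}

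\section{Introduction} \label{sec:intro}

This paper determines how much of the sixth Painlev\'e equation is
remembered by the topology of its dynamics. Iwasaki and Uehara
\cite{IU1,IU2} showed that the nonlinear monodromy along a non-elementary
loop is chaotic for all parameters, and they computed its entropy and
counted its periodic points (see also \cite{Cantat,CL}). These invariants
hardly distinguish one equation from another: the entropy does not depend on
the parameters, and the number of periodic points is the same for all
generic parameters. We show that when all loops are taken together, any
small piece of the chaos is a complete invariant of the equation.

We use the notation of \cite{IU2}. The equation $\PVI(\k)$ has an
independent variable $z \in Z := \P^1 \setminus \{0,1,\infty\}$ and
parameters in
\[
\K := \{\, \k \in \C^5 \,:\, 2\k_0+\k_1+\k_2+\k_3+\k_4 = 1 \,\},
\]
where $\k_1,\dots,\k_4$ are the exponent differences of the associated
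Fuchsian connection. Its phase space $\M(\k) \to Z$ is foliated by the
solutions, and the fiber $\M_z(\k)$ is the smooth surface of solution germs
at $z$. Continuation along $\ga \in \pi_1(Z,z)$ defines the nonlinear
monodromy map $\ga_*$ of $\M_z(\k)$. A loop is {\sl elementary} if it is
conjugate to a power of a simple loop around $0$, $1$ or $\infty$. For every
other loop, $\ga_*$ has a measure of maximal entropy $\mu_{\ga}$
\cite{IU2}. We call the closure of the union of their supports the
{\sl chaotic set} and denote it by $\Lambda(\k)$.

\begin{definition} \label{def:local}
A {\sl local equivalence} from $\PVI(\k)$ to $\PVI(\k')$ is a homeomorphism
$h : U \to U'$ between open sets $U \subset \M_z(\k)$ and
$U' \subset \M_z(\k')$ such that two points of $U$ are branches of the same
global solution if and only if their images are.
\end{definition}

No regularity is required of $h$, the sets $U$ and $U'$ need not be
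invariant, and no correspondence between loops is given. There are two
evident sources of equivalences. One is Okamoto's group of B\"acklund
transformations \cite{Okamoto}, which acts on $\K$ as the affine Weyl group
$W(F_4^{(1)}) = S_4 \ltimes W(D_4^{(1)})$. The other is complex conjugation
$\k \mapsto \ol{\k}$. Our first main theorem says that they account for all
equivalent pairs of equations.

\begin{theorem} \label{thm:main1}
For any $\k, \k' \in \K$ the following conditions are equivalent.
\begin{enumerate}
\item There is a local equivalence $h : U \to U'$ with
$U \cap \Lambda(\k) \neq \emptyset$.
\item There is a homeomorphism $\M(\k) \to \M(\k')$ taking leaves onto
leaves.
\item $\k'$ lies in the $W(F_4^{(1)})$-orbit of $\k$ or in that of
$\ol{\k}$.
\end{enumerate}
\end{theorem}

The homeomorphism in (2) need not respect the projections to $Z$. The
singular strata, including Picard's case, are all covered. In particular the
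four parameters are moduli of topological equivalence, and no member of the
family is structurally stable, even near a single leaf through the chaotic
set.

\begin{example}
Let $\k_1=\k_2=\k_3=0$ and $\k_4=t$. The equations with parameters $t$ and
$t'$ are topologically equivalent precisely when $t' \equiv \pm t$ or
$t' \equiv \pm\ol{t}$ modulo $2\Z$.
\end{example}

\begin{remark}
Some condition on the location of $U$ is necessary. For an open set of
parameters the monodromy group acts properly discontinuously on a non-empty
open set (see \cite{RR}). There one finds small balls whose points all lie
on distinct solutions, and any two such balls are locally equivalent.
\end{remark}

Topological rigidity of polynomial differential equations was discovered by
Ilyashenko \cite{Il} and developed by Shcherbakov \cite{Sh} and Nakai
\cite{Nakai} (see \cite{Ramirez} for a sharp form in degree two). That
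theory treats generic foliations with one-dimensional transversals. Here the
transversals have dimension two, the holonomy preserves an area form and so
contains no contraction, and no genericity is assumed. We borrow from it the
principle that a conjugacy must respect the flows in the closure of a
pseudogroup. Our flows come from the slow shearing of a Dehn twist near its
periodic conics, in the spirit of Ratner's work on horocycle flows
\cite{Ratner}. The twist flows themselves are due to Goldman
\cite{Goldman}, and the dynamics on the conics was described by Cantat and
Loray \cite{CL}. For the classification of the relevant cubic surfaces up to
affine isomorphism, see \cite{RS}.

The second main theorem concerns Garnier systems, the isomonodromy equations
of rank two with $N \ge 5$ poles. For $a \in \C^N$ put
\[
X(a) := \{\, (M_1,\dots,M_N) \in SL_2(\C)^N \,:\, M_1 \cdots M_N = I, \
\Tr M_i = a_i \,\} /\!/ SL_2(\C).
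\]
Call $a$ {\sl generic} if $a_i \ne \pm2$ for all $i$ and all these tuples
are irreducible. Then $X(a)$ is smooth, and the Riemann-Hilbert
correspondence identifies the nonlinear monodromy of the Garnier system with
the action on $X(a)$ of the pure mapping class group $\G_N$ of the
$N$-punctured sphere \cite{IIS2}. Here $a_i = \pm 2\cos\pi\k_i$ in terms of
the exponent differences.

\begin{theorem} \label{thm:main2}
Let $N \ge 5$ and let $a, a' \in \C^N$ be generic. Assume that a
homeomorphism $X(a) \to X(a')$ conjugates the actions of $\G_N$, up to an
automorphism of $\G_N$. Then after a permutation of the indices, either
$a_i' = \pm a_i$ for every $i$, or $a_i' = \pm\ol{a}_i$ for every $i$.
\end{theorem}

Changing an even number of signs gives an equivalent system. So Theorem
\ref{thm:main2} is a classification up to a single sign, which we leave
undecided.

The paper is arranged as follows. Section \ref{sec:Pre} contains general
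lemmas on orbit equivalences and shears. Section \ref{sec:cubic} describes
the conic fibrations of the cubic surfaces. In Section \ref{sec:dynamics} we
show that a local equivalence preserves two trace functions and their
Poisson bracket along a real surface. Theorem \ref{thm:main1} is proved in
Section \ref{sec:MT} and Theorem \ref{thm:main2} in Section
\ref{sec:Garnier}.

\section{Preliminaries} \label{sec:Pre}

We first recall the standard use of Sierpi\'nski's theorem that turns an
orbit equivalence into a conjugacy of pseudogroups.

\begin{lemma} \label{lem:orbit}
Let $\G$ and $\G'$ be countable groups of automorphisms of connected complex
manifolds. Let $h : U \to U'$ be a homeomorphism between open subsets such
that $q \in \G p$ if and only if $h(q) \in \G' h(p)$. For any $g \in \G$ and
any non-empty connected open set $W \subset U \cap g^{-1}U$, there is a
unique $g' \in \G'$ with $hg = g'h$ on $W$. In particular $h$ induces an
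isomorphism from the stabilizer of any $p \in U$ onto that of $h(p)$.
\end{lemma}
{\it Proof}.
The closed sets $F_{g'} := \{hgh^{-1} = g'\}$ cover $h(W)$. Two of them can
meet only in the union $F$ of the fixed sets of the nontrivial elements of
$\G'$. As $F$ is a countable union of proper analytic subsets,
$h(W) \setminus F$ is dense in $h(W)$. It is also path-connected, because in
a coordinate ball the complex line through two of its points meets $F$ in a
countable set. By Sierpi\'nski's theorem an interval has no nontrivial
countable partition into closed sets. Hence $h(W) \setminus F$ lies in a
single $F_{g'}$, and so does $h(W)$. The last assertion follows by applying
this to $h$ and $h^{-1}$. \qed

Let $\Phi^s$ be the complex flow of a holomorphic vector field that does not
vanish at a point $p$, and let $\delta$ be a non-constant holomorphic first
integral with $\delta(p)=0$. We call the germ
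$A : q \mapsto \Phi^{\delta(q)}q$ a {\sl shear} at $p$.

\begin{lemma} \label{lem:shear}
Let $h$ be a germ of homeomorphism conjugating a shear $A = \Phi^{\delta}$
at $p$ to a shear $A' = \Phi'^{\delta'}$ at $p'$. There is an invertible
$\R$-linear map $L : \C \to \C$ such that
\begin{align}
h(\Phi^s p) &= \Phi'^{L(s)} p' && \mbox{for small } s \in \C,
\label{eqn:along} \\
\delta'(h(q)) &= L(\delta(q)) + o(|\delta(q)|) && \mbox{as } q \to p.
\label{eqn:across}
\end{align}
\end{lemma}
{\it Proof}.
Take coordinates $(t,w)$ centered at $p'$ in which
$\Phi'^s(t,w) = (t+s,w)$. If $q$ is near $p$, $m \in \Z$ and $m\delta(q)$ is
small, then all the iterates from $q$ to $A^m q$ stay near $p$. Therefore
\[
t(h(\Phi^{m\delta(q)}q)) = t(h(q)) + m\,\delta'(h(q)), \qquad
w(h(\Phi^{m\delta(q)}q)) = w(h(q)).
\]
Put $\psi(s) := t(h(\Phi^s p))$. Passing to the limit we find, for small
$s_0$ and $s$,
\begin{equation} \label{eqn:limit}
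q_k \to \Phi^{s_0}p, \quad m_k\delta(q_k) \to s \quad \Longrightarrow \quad
m_k\delta'(h(q_k)) \to \psi(s_0+s)-\psi(s_0).
\end{equation}
Since $\delta$ is an open map, we can choose $q_k \to \Phi^{s_0}p$ with
$\delta(q_k) = s/k$. The choice $m_k = k$ shows that $w(h(\Phi^sp)) = 0$.
Comparing it with $m_k = \lfloor \lambda k \rfloor$ for
$0 \le \lambda \le 1$ gives
\[
\psi(s_0+\lambda s)-\psi(s_0) = \lambda\,(\psi(s_0+s)-\psi(s_0)).
\]
So $\psi$ is affine on every segment. As $\psi(0)=0$, it is the restriction
of an $\R$-linear map $L$, which is invertible because $h$ is injective.
This proves (\ref{eqn:along}).

If $\delta(q)=0$, then $h(q)$ is fixed by $A'$ and $\delta'(h(q))=0$. Given
$q_k \to p$ with $\delta(q_k) \ne 0$, choose integers $m_k$ so that a
subsequence of $m_k\delta(q_k)$ has a small non-zero limit. Along it
$m_k\{\delta'(h(q_k)) - L(\delta(q_k))\} \to 0$ by (\ref{eqn:limit}). This
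proves (\ref{eqn:across}). \qed

Now take two vector fields $\xi$, $\eta$, not vanishing at $p$, with flows
$\Phi$, $\Psi$ and non-constant first integrals $\a$, $\b$. Assume that
$\xi\b = -\eta\a$, and let $P$ be the value of this function at $p$. For
non-zero integers $n$ and $m$ consider the shears
\[
A = \Phi^{2n(\a-\a(p))}, \qquad B = \Psi^{2m(\b-\b(p))}.
\]
Let a second set of such data be given and marked with primes.

\begin{corollary} \label{cor:two}
Assume that $h$ conjugates $A$ to $A'$ and $B$ to $B'$. Then the linear maps
$L$ and $M$ attached to these two conjugacies satisfy
\begin{equation} \label{eqn:two}
m\,M(Ps) = m'P'L(s), \qquad n\,L(Ps) = n'P'M(s) \qquad (s \in \C).
\end{equation}
\end{corollary}
{\it Proof}.
At $q = \Phi^sp$ we have $\b(q)-\b(p) = Ps+o(|s|)$, while (\ref{eqn:along})
gives $\b'(h(q))-\b'(p') = P'L(s)+o(|s|)$. Formula (\ref{eqn:across}) for
$B$ yields the first identity. The second is obtained in the same way along
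$\Psi$. \qed

\section{Conics on Cubic Surfaces} \label{sec:cubic}

Let $\Sol(\th) \subset \C^3$ be the affine cubic surface
\[
f := x_1x_2x_3+x_1^2+x_2^2+x_3^2-\th_1x_1-\th_2x_2-\th_3x_3+\th_4 = 0.
\]
The map $\rh : \k \mapsto \th$ is defined by $a_i = 2\cos\pi\k_i$ for
$i \le 3$, $a_4 = -2\cos\pi\k_4$, and
\begin{equation} \label{eqn:theta}
\th_i = a_ia_4+a_ja_k \quad (\{i,j,k\}=\{1,2,3\}), \qquad
\th_4 = a_1a_2a_3a_4+\textstyle\sum_{i=1}^4 a_i^2-4.
\end{equation}
Let $\si_i$ be the involution exchanging the two roots of $f$ in the
variable $x_i$, and let $\G$ be the group of words of even length in the
$\si_i$. We need the following known facts (see \cite{IIS1,IIS2} and
\cite[Sections 3--5]{IU2}).
\begin{enumerate}
\item[(F1)] The surface $\Sol(\th)$ has at most simple singularities, and
the Riemann-Hilbert correspondence $\M_z(\k) \to \Sol(\th)$ is a minimal
resolution. We denote its exceptional set by $\E$ and identify
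$\M_z(\k) \setminus \E$ with the smooth part of $\Sol(\th)$.
\item[(F2)] The monodromy induces an isomorphism $\pi_1(Z,z) \to \G$ taking
the three basic loops to $\si_1\si_2$, $\si_2\si_3$, $\si_3\si_1$. Thus $\G$
is free, and any nontrivial power of one of these three elements has as its
centralizer the cyclic group generated by that element.
\item[(F3)] The fibers of $\rh$ are the $W(D_4^{(1)})$-orbits.
\item[(F4)] After conjugation by a word in the $\si_i$, a non-elementary
$\si \in \G$ behaves as follows on the projective closure. It has a single
indeterminacy point $p_-$ at infinity, and it sends all other points at
infinity to a superattracting fixed point $p_+$. The point $p_-$ is a
superattracting fixed point of $\si^{-1}$.
\item[(F5)] The measure $\mu_{\ga}$ gives no mass to $\E$, and saddle
periodic points are dense in its support.
\end{enumerate}

The permutations and even sign changes of $x_1,x_2,x_3$ form a group $S_4$,
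which acts in the same way on $\th_1,\th_2,\th_3$. By (\ref{eqn:theta}) this
action corresponds to permuting $\k_1,\dots,\k_4$. Hence condition (3) of
Theorem \ref{thm:main1} is equivalent to
\begin{equation} \label{eqn:goal}
\th' \in S_4 \cdot \th \ \cup \ S_4 \cdot \ol{\th}.
\end{equation}

The following lemma is known \cite{Cantat}. We include a short proof.

\begin{lemma} \label{lem:nocurve}
A non-elementary $\si \in \G$ leaves no algebraic curve in $\Sol(\th)$
invariant.
\end{lemma}
{\it Proof}.
Otherwise a power of $\si$ fixes a branch of the curve at infinity. By (F4),
after replacing $\si$ with a positive or negative power, we may assume that
$\si$ is holomorphic with zero derivative at the center $p$ of this branch.
Then $\si^*\mathfrak{m} \subset \mathfrak{m}^2$ for the maximal ideal
$\mathfrak{m}$ of $p$. But $\si$ induces an automorphism of the normalized
branch, so it preserves orders of vanishing along it. Applied to an element
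of $\mathfrak{m}$ of least order, this is a contradiction. \qed

The group $\G$ preserves the Poisson bracket
$\{x_i,x_j\} = \partial f/\partial x_k$, where $(i,j,k)$ is cyclic. A
{\sl trace function} is a function $x = \pm x_i \circ g$ with $g \in \G$. An
{\sl angle} of $x$ is a local holomorphic function $\a$ on
$\{x \ne \pm2\}$ with $x = 2\cos\a$. Near points where $-2<x<2$ we always
take $0 < \mathrm{Re}\,\a < \pi$. Using $\G$ and $S_4$, any trace function
can be turned into $x_1$. This replaces $\th$ by a point of its $S_4$-orbit
and changes the bracket at most by a sign. Put
\begin{equation} \label{eqn:Q}
Q_{\th}(c) := \th_2^2+\th_3^2-\th_2\th_3c+(c^2-4)(c^2-\th_1c+\th_4).
\end{equation}

\begin{lemma} \label{lem:conic}
Let $x = x_1$, and let $\Phi^s$ be the flow of $\{\a,\cdot\,\}$.
\begin{enumerate}
\item For $c \ne \pm2$ the fiber $\{x=c\}$ is the conic
$(4-c^2)uv = Q_{\th}(c)$, in affine coordinates depending holomorphically on
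$\a$, and $\Phi^s(u,v) = (e^{is}u,e^{-is}v)$.
\item The map $\tau := \Phi^{2\a}$ is one of $(\si_2\si_3)^{\pm1}$.
\item For $c=\pm2$ the fiber is a parabola, a pair of distinct parallel
lines or a double line, according as $\mathrm{ord}_c Q_{\th}$ is $0$, $1$ or
at least $2$.
\item If $Q_{\th} = Q_{\th'}$, then $\th' \in S_4 \cdot \th$.
\end{enumerate}
\end{lemma}
{\it Proof}.
Put $y_2 = x_2-(2\th_2-c\th_3)/(4-c^2)$ and
$y_3 = x_3-(2\th_3-c\th_2)/(4-c^2)$, and let $u = y_2+e^{i\a}y_3$,
$v = y_2+e^{-i\a}y_3$. Substitution gives the stated equation together with
\[
\{\a,u\} = iu, \quad \{\a,v\} = -iv, \quad u \circ \si_2 = -v, \quad
u \circ \si_3 = -e^{2i\a}v.
\]
This proves (1) and (2). The fiber over $2$ is
$(x_2+x_3)^2-\th_2x_2-\th_3x_3+4-2\th_1+\th_4 = 0$, and
$Q_{\th}(2) = (\th_2-\th_3)^2$. When $\th_2=\th_3$, this is a quadratic
equation in $x_2+x_3$ with discriminant $-(dQ_{\th}/dc)(2)$. The case $c=-2$
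follows by a sign change, and (3) is proved. Finally, the coefficients of
$Q_{\th}$ determine successively $\th_1$, $\th_4$, $\th_2\th_3$ and
$\th_2^2+\th_3^2$. They therefore determine $(\th_2,\th_3)$ up to
interchange and a common sign. \qed

For any trace function $x$ we call $\tau = \Phi^{2\a} \in \G$ its
{\sl twist}. The functions $x$ and $-x$ have the same twist, and the
elementary elements of $\G$ are the powers of twists. We say that an angle
$\a_0 \in (0,\pi)$ is {\sl rational} if $\a_0 \in \pi\Q$, and we write
$d(\a_0)$ for the denominator of $\a_0/\pi$. Let $p$ be a point with
$\a(p) = \a_0$ that is not fixed by the flow. Then $\tau^n$ fixes $p$ if and
only if $n\a_0 \in \pi\Z$. In that case, for $n \ne 0$,
\begin{equation} \label{eqn:twistshear}
\tau^n = \Phi^{2n(\a-\a_0)}
\end{equation}
is a shear at $p$.

\begin{definition}
A smooth point of $\Sol(\th)$ is a {\sl crossing} if two trace functions
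take values in $(-2,2)$ there and have linearly independent differentials.
\end{definition}

\begin{proposition} \label{prop:crossing}
Every open set that meets $\Lambda(\k)$ contains a crossing.
\end{proposition}
{\it Proof}.
By (F5) the set contains a saddle fixed point $p \notin \E$ of some
$\si \in \G$. Its stable manifold is a holomorphically immersed copy of
$\C$, on which some $x_i$ is a non-constant entire function. By Picard's
theorem this function attains a non-critical value $c \in (-2,2)$. So the
curve $\{x_i = c\}$ meets the stable manifold transversally at some point.
Likewise a curve $\{x_j = c'\}$ with $c' \in (-2,2)$ meets the unstable
manifold transversally. By the inclination lemma, for large $k$ the image of
the first curve under $\si^k$ and the image of the second under $\si^{-k}$
meet transversally near $p$. This is a crossing of $x_i \circ \si^{-k}$ and
$x_j \circ \si^k$. \qed

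\section{Local Equivalences near a Crossing} \label{sec:dynamics}

Throughout this section $h : U \to U'$ is a local equivalence, and $U$
contains a crossing of two trace functions $x = 2\cos\a$ and $y = 2\cos\b$.
Let $\Phi$, $\Psi$ be their flows and $\tau$, $\upsilon$ their twists.
Objects belonging to $\PVI(\k')$ carry a prime. We use $(\a,\b)$ as
coordinates on a small bidisk centered at the crossing, so that
$P := \{\a,\b\}$ does not vanish on its closure. Let $D_{\a}$ be the disk in
it on which the first coordinate equals $\a$. The letters $I$ and $J$ denote
open real intervals of values of $\a$ and $\b$. They will be shrunk several
times and need not contain the center.

\begin{lemma} \label{lem:leaves}
There are an interval $I$, a trace function $x' = 2\cos\a'$ on $\Sol(\th')$
with twist $\tau'$, and a continuous function $\varphi : I \to (0,\pi)$ with
the following properties.
\begin{enumerate}
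\item For $\a \in I$ the conic $\{\a' = \varphi(\a)\}$ is smooth and
contains $h(D_{\a})$.
\item If $\a \in I$ is rational, then so is $\varphi(\a)$, and
$h\tau^n = \tau'^{n'}h$ near $D_{\a}$, where $n = d(\a)$ and
$n' = \pm d(\varphi(\a))$.
\end{enumerate}
\end{lemma}
{\it Proof}.
A three-dimensional cell cannot be embedded in a complex curve. So the
closed set of real $\a$ with $h(D_{\a}) \subset \E'$ has empty interior.
Choose a rational $\a_1$ outside it and put $n_1 = d(\a_1)$. As $\tau^{n_1}$
fixes $\ol{D}_{\a_1}$ pointwise, Lemma \ref{lem:orbit} gives $g_1' \neq 1$
with $h\tau^{n_1} = g_1'h$ on a neighborhood $W$ of $\ol{D}_{\a_1}$. The
fixed set of $g_1'$ in $\Sol(\th')$ is algebraic and infinite. By Lemma
\ref{lem:nocurve}, $g_1'$ is a power of the twist $\tau'$ of a trace
function $x'$.

Let $I$ be an interval around $\a_1$ so short that $D_{\a} \subset W$ and
$\tau^{n_1}D_{\a} \cap D_{\a} \ne \emptyset$ for $\a \in I$. For a rational
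$\a \in I$ and $n = d(\a)$ we have $h\tau^n = g'h$ near $D_{\a}$ for some
$g' \ne 1$. Near a point of $D_{\a} \cap \tau^{-n_1}D_{\a}$ both $g'g_1'h$
and $g_1'g'h$ equal $h\tau^{n+n_1}$. Thus $g'$ commutes with $g_1'$, and
$g' = \tau'^{n'}$ by (F2).

Normalize $x'$ to be $x_1$. By Lemma \ref{lem:conic}, $x'$ takes only
finitely many values on the fixed set of $\tau'^{n'}$, each of which lies in
$[-2,2]$ or is a root of $Q_{\th'}$. So $x' \circ h$ is a constant
$\chi(\a)$ on $D_{\a}$, first for rational $\a \in I$ and then for all
$\a \in I$ by continuity. By the dimension argument above, the continuous
function $\chi$ is not constant. Its image is therefore an interval in
$[-2,2]$. Shrink $I$ so that $\chi$ avoids $\pm2$ and the roots of
$Q_{\th'}$, and write $\chi = 2\cos\varphi$. This gives (1).

Let $p \in D_{\a}$ with $\a$ rational. As $\tau'^{n'}$ fixes $h(p)$, the
angle $\varphi(\a)$ is rational. In the stabilizer of $p$ the element
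$\tau^n$ generates its own centralizer. By Lemma \ref{lem:orbit} the same
holds for $\tau'^{n'}$ in the stabilizer of $h(p)$. Hence
$n' = \pm d(\varphi(\a))$. \qed

For rational $\a \in I$ put $r(\a) := n/n'$. By (\ref{eqn:twistshear}) and
Lemma \ref{lem:shear}, the restriction of $h$ to $D_{\a}$ is then locally
real-affine in the times of the flows. Its linear part is constant on the
connected set $D_{\a}$, so that
\begin{equation} \label{eqn:L}
h(\Phi^sq) = \Phi'^{L_{\a}(s)}h(q) \qquad (q \in D_{\a}, \ s \mbox{ small}).
\end{equation}
The flow time from $h(q)$ to $h(\Phi^sq)$ is defined and continuous for all
$\a \in I$. Hence (\ref{eqn:L}) holds for every $\a \in I$, with an
$\R$-linear map $L_{\a}$ that depends continuously on $\a$. It is invertible
because $h$ is injective. Put $\ell(\a) := L_{\a}(1)$.

\begin{lemma} \label{lem:moebius}
The function $\ell$ is real. After shrinking $I$, there is a real constant
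$C \ne 0$ such that $d\varphi/d\a = C\ell^2$ on $I$ and $r = C\ell$ at the
rational points of $I$. If $\ell$ is constant on $I$, then $\ell = \pm1$,
$C = \pm1$, and $\varphi(\a)$ is $\a$ or $\pi-\a$.
\end{lemma}
{\it Proof}.
Let $\a_0 \in I$ be rational and $n = d(\a_0)$. For real $\a$ near $\a_0$,
evaluate $h\tau^n = \tau'^{n'}h$ on $D_{\a}$ by means of
(\ref{eqn:twistshear}) and (\ref{eqn:L}). The result is
\begin{equation} \label{eqn:secant}
\varphi(\a)-\varphi(\a_0) = r(\a_0)\,(\a-\a_0)\,\ell(\a).
\end{equation}
Hence $\ell$ is real, and $\varphi$ has derivative $r\ell$ at every rational
point. Take a rational $\a_1 \ne \a_0$ in the range where (\ref{eqn:secant})
holds. Subtracting the same formula based at $\a_1$, we get near $\a_1$
\[
\{r(\a_0)(\a-\a_0)-r(\a_1)(\a-\a_1)\}\,\ell(\a)
= \varphi(\a_1)-\varphi(\a_0) \ne 0.
\]
So $1/\ell$ is affine near $\a_1$. Differentiating
$\varphi = \varphi(\a_1)+r(\a_1)(\a-\a_1)\ell$ now gives
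$d\varphi/d\a = C\ell^2$ with $C = r(\a_1)/\ell(\a_1)$. It follows that
$r = C\ell$.

Assume that $\ell$ is constant. Then $r$ is constant and
$\varphi(\pi t) = \pi(\lambda t+\mu)$ with $\lambda, \mu \in \Q$ and
$\lambda = r\ell \ne 0$. The map $t \mapsto \lambda t+\mu$ is a bijection
between the rational numbers of two intervals, and it divides every
denominator by $|r|$. Every large prime is a denominator in each interval.
So both $1/|r|$ and $|r|$ are integers, and $r = \pm1$. Taking $t = k/l$
with $l$ a large prime, we see that $\lambda k+\mu l \in \Z$ for consecutive
values of $k$ and for all such $l$. Thus $\lambda, \mu \in \Z$. The same
argument for the inverse map gives $\lambda = \pm1$, and the assertion
follows. \qed

A single twist only forces $\varphi$ to be a M\"obius function. The second
twist removes this freedom.

\begin{proposition} \label{prop:bracket}
There are trace functions $x'$, $y'$ on $\Sol(\th')$ and a real rectangle
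$I \times J$ in the bidisk on which $x' \circ h = x$, $y' \circ h = y$ and
\[
\{x',y'\} \circ h = \ve\,\{x,y\} \qquad \mbox{or} \qquad
\{x',y'\} \circ h = \ve\,\ol{\{x,y\}},
\]
with a constant sign $\ve = \pm1$.
\end{proposition}
{\it Proof}.
Apply the preceding lemmas to $y$ as well. We obtain an interval $J$, a
trace function $y' = 2\cos\b'$, linear maps $M_{\b}$, the real function
$\tilde{\ell} := M_{\b}(1)$ and a constant $\wt{C}$. Put
\[
L^0 := L_{\a}/\ell, \qquad M^0 := M_{\b}/\tilde{\ell}, \qquad
P' := \{\a',\b'\} \circ h.
\]
The maps $L^0$ and $M^0$ are the identity on $\R$. The first depends only on
$\a$ and the second only on $\b$. Corollary \ref{cor:two} applies where both
angles are rational, and there $n/n' = C\ell$ and
$m/m' = \wt{C}\tilde{\ell}$. By continuity we have on all of $I \times J$
\begin{equation} \label{eqn:main}
\wt{C}\tilde{\ell}^2 M^0(Ps) = \ell P'L^0(s), \qquad
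C\ell^2 L^0(Ps) = \tilde{\ell}P'M^0(s) \qquad (s \in \C).
\end{equation}
In particular $P' \ne 0$. Setting $s=1$, and then composing the two
identities, we obtain
\begin{gather}
C\ell^3L^0(P) = \ell\tilde{\ell}P' = \wt{C}\tilde{\ell}^3M^0(P),
\label{eqn:cube} \\
L^0(P^2s) = k\,L^0(s), \qquad k := P'^2/(C\wt{C}\ell\tilde{\ell}).
\label{eqn:square}
\end{gather}
We claim that $L^0(P)/M^0(P)$ is a constant, after shrinking $I$ and $J$.
There are three cases.

(a) $P^2$ is not real at some point. We may assume that it is nowhere real.
Write $L^0(s) = b_1s+b_2\ol{s}$. Then (\ref{eqn:square}) gives
$b_1(P^2-k) = b_2(\ol{P}^2-k) = 0$, so $b_1b_2 = 0$. Thus $L^0$ is the
identity or the complex conjugation, and by continuity it is the same one
throughout. By (\ref{eqn:main}) we have $M^0 = L^0$, and the ratio is $1$.

(b) $P^2>0$ everywhere. Then $L^0(P) = M^0(P) = P$.

(c) $P^2<0$ everywhere. Then $P'^2$ is real by (\ref{eqn:square}) with
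$s=1$, while $P'$ is not real by (\ref{eqn:cube}). So $P'$ is purely
imaginary. By (\ref{eqn:cube}) we have $L^0(i) = ie$ and
$M^0(i) = i\tilde{e}$ with real functions $e(\a)$ and $\tilde{e}(\b)$. The
first identity of (\ref{eqn:main}) at $s=1$ and at $s=i$ reads
\[
\wt{C}\tilde{\ell}^2\tilde{e}P = \ell P', \qquad
\wt{C}\tilde{\ell}^2P = \ell eP'.
\]
Hence $e(\a)\tilde{e}(\b) = 1$. So $e$ is constant and the ratio is $e^2$.

This proves the claim. By (\ref{eqn:cube}) the quotient
$\ell(\a)/\tilde{\ell}(\b)$ is constant, so $\ell$ and $\tilde{\ell}$ are
constant. Lemma \ref{lem:moebius} shows that $\ell$, $\tilde{\ell}$, $C$,
$\wt{C}$ are all $\pm1$, and that $x' \circ h = \pm x$ and
$y' \circ h = \pm y$. Now (\ref{eqn:cube}) gives $P' = \pm L^0(P)$, and in
case (c) it also gives $e^2=1$. In every case $P' = \pm P$ or
$P' = \pm\ol{P}$. Since $\{x,y\} = 4P\sin\a\sin\b$, it only remains to
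change the signs of $x'$ and $y'$ where necessary. \qed

\section{Proof of the First Main Theorem} \label{sec:MT}

We now pass from the identities on a real rectangle to the global geometry
of the two surfaces. Write $\Sol = \Sol(\th)$ and $\Sol' = \Sol(\th')$.

\begin{proposition} \label{prop:algebraic}
Let $p \in \Sol$ be a crossing of $x$ and $y$ at which both angles are
rational. Let $H$ be a biholomorphic germ from $(\Sol,p)$ to $\Sol'$ that
multiplies the Poisson bracket by $\ve = \pm1$. Assume that
$x' \circ H = x$ and $y' \circ H = y$ for trace functions $x'$, $y'$. Then
$\th' \in S_4 \cdot \th$.
\end{proposition}
{\it Proof}.
We may assume that $x$ and $x'$ are the first coordinates. By Lemma
\ref{lem:conic} it suffices to show that $Q_{\th} = Q_{\th'}$.

{\it Step 1: an invariant correspondence.}
The graph of $H$ is open in an irreducible component $R$ of the algebraic
set $\{x=x',\ y=y'\} \subset \Sol \times \Sol'$. The function field $\C(R)$
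is finite over both $\C(\Sol)$ and $\C(\Sol')$. We have
$H\Phi^s = \Phi'^{\ve s}H$ and $H\Psi^s = \Psi'^{\ve s}H$. Let $n$ and $m$
be the denominators of the two angles at $p$. By (\ref{eqn:twistshear}), for
every integer $k$ the surface $R$ is invariant under $(\si,\si')$, where
\[
\si := \tau^{kn}\upsilon^{km}, \qquad
\si' := \tau'^{\ve kn}\upsilon'^{\ve km}.
\]
The twists $\tau$ and $\upsilon$ do not commute. Indeed, otherwise they
would generate the same group by (F2), whereas $\tau^n$ does not preserve
$y$ near $p$. Identify $\G = \pi_1(Z,z)$ with the level two subgroup of
$PSL_2(\Z)$, so that the nontrivial elementary elements are the parabolic
ones. Then $\tau$ and $\upsilon$ are parabolic with distinct fixed points,
and the trace of $\si$ grows quadratically in $k$. The same applies to
$\si'$. Fix $k$ so large that both are non-elementary.

{\it Step 2: a common finite cover.}
Let $Y$ be the normalization of $\Sol$ in $\C(R)$. The pair $(\si,\si')$
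induces an automorphism of $Y$ that covers $\si$. By Lemma
\ref{lem:nocurve} it has no invariant curve. The finite set of prime
divisors along which $Y \to \Sol$ ramifies is invariant, hence empty. The
finite set of prime divisors along which some regular function on $\Sol'$
has a pole is also invariant, hence empty. As $Y$ is normal, this means that
$\C[\Sol'] \subset \C[Y]$. Exchanging the roles of the two surfaces, we see
that $\C[\Sol]$ and $\C[\Sol']$ have the same integral closure in $\C(R)$.
Thus both $Y \to \Sol$ and $Y \to \Sol'$ are finite and unramified in
codimension one.

{\it Step 3: the cover comes from the base.}
Let $B \to \C$ be the normalization of the $x$-line in the algebraic closure
of $\C(x)$ in $\C(R)$. The general fiber of $Y \to B$ is irreducible, and it
maps birationally onto a component of a general fiber of $x : R \to \C$. The
surface $R$ is tangent to the flow $(\Phi^s,\Phi'^{\ve s})$. So in the
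coordinates of Lemma \ref{lem:conic} such a component has the form
$u' = \mathrm{const}\cdot u^{\ve}$, and it projects isomorphically onto each
of the two conics. Therefore $Y$ is the normalization of
$\Sol \times_{\C} B$, and also that of $\Sol' \times_{\C} B$.

{\it Step 4: comparison of the fibers.}
Let $b \in B$ lie over $c \in \C$. If $B$ is unramified at $b$, then Step 3
shows that $\Sol$ and $\Sol'$ are isomorphic over a small disk around $c$.
If $B$ is ramified at $b$, then $Y$ would ramify over any reduced component
of the fiber over $c$, in either surface. By Step 2 there is no such
component, so $c = \pm2$ and both fibers are double lines.

Put $j(c) := \mathrm{ord}_cQ_{\th}$ and $j'(c) := \mathrm{ord}_cQ_{\th'}$.
For $c \ne \pm2$ the surface $\Sol$ has the form $uv = (x-c)^{j(c)}$ over a
disk. The fiber is irreducible if $j(c)=0$, it is reducible in a smooth
surface if $j(c)=1$, and otherwise it contains a singular point of type
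$A_{j(c)-1}$. Hence $j(c) = j'(c)$. Both polynomials have degree four, so
\[
j(2)+j(-2) = j'(2)+j'(-2) \le 4.
\]
Moreover Lemma \ref{lem:conic}\,(3) gives
$\min\{j(c),2\} = \min\{j'(c),2\}$ for $c = \pm2$. If one of $j(\pm2)$ is
less than $2$, then $j$ and $j'$ agree there, and so they agree at the other
point too. Otherwise all four numbers equal $2$. Thus the monic polynomials
$Q_{\th}$ and $Q_{\th'}$ coincide. \qed

\noindent{\it Proof of Theorem $\ref{thm:main1}$}.
Assume (1). By Proposition \ref{prop:crossing} the set $U$ contains a
crossing, so Proposition \ref{prop:bracket} applies. Complex conjugation
maps $\Sol(\th')$ onto $\Sol(\ol{\th'})$ and conjugates the trace functions
and their brackets. After replacing $\th'$ with $\ol{\th'}$ if necessary, we
may thus assume that $\{x',y'\} \circ h = \ve\{x,y\}$ on $I \times J$.
Choose $p \in I \times J$ with rational angles. The pairs $(x,y)$ and
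$(x',y')$ are local coordinates at $p$ and $h(p)$, and equating them defines
a biholomorphic germ $H$. It agrees with $h$ on the real rectangle near $p$.
The holomorphic identity $\{x',y'\} \circ H = \ve\{x,y\}$ holds on this
rectangle and therefore on a whole neighborhood of $p$. Proposition
\ref{prop:algebraic} yields (\ref{eqn:goal}), which is (3).

Assume (3), that is, (\ref{eqn:goal}). An element of $S_4$, possibly
followed by conjugation, maps $\Sol$ onto $\Sol'$ and lifts to the minimal
resolutions. It conjugates the involutions $\si_i$ up to a permutation.
Regard the $\si_i$ as the reflections in the sides of an ideal triangle, so
that $Z$ is the quotient of the hyperbolic plane by $\G$. The permutation is
realized by a symmetry of the triangle, which descends to a homeomorphism of
$Z$. By the Painlev\'e property each foliation is the suspension of its
monodromy, and (2) follows.

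Finally assume (2), and take $p \in \Lambda(\k)$. A leaf meets a transversal
in a countable set, so the homeomorphism and its inverse send plaques of
small flow boxes into plaques. They induce a homeomorphism between
transversals at $p$ and at its image that preserves the relation of lying on
the same leaf. Transporting the second transversal to $\M_z(\k')$ along a
path gives (1). \qed

\begin{remark}
The chaotic set was used only to find a crossing. Theorem \ref{thm:main1}
remains true if $\Lambda(\k)$ is replaced by the closure of the set of all
crossings.
\end{remark}

\section{Garnier Systems} \label{sec:Garnier}

The results of Section \ref{sec:Pre} hold in any dimension. To apply them to
$X(a)$ we recall Goldman's twist flows \cite{Goldman}. Take an essential
simple closed curve whose monodromy has trace $2\cos\a \ne \pm2$, and write
this monodromy as $\exp(2\a F)$, where $F$ has eigenvalues $\pm i/2$. The
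flow $\Phi^s$ conjugates the representation on one side of the curve by
$\exp(sF)$, and $\Phi^{2\a}$ is a Dehn twist $T$. On each level set of the
trace the flow is an algebraic action of $\C/2\pi\Z \cong \C^{\times}$. An
orbit is a single point if the representation on one of the two sides
commutes with $F$. Otherwise it is free.

\begin{lemma} \label{lem:rotation}
Let $h : X(a) \to X(a')$ be a homeomorphism commuting with $T$. Assume that
the angle $\a$ at $q$ is real and irrational and that the flow orbit of $q$
is free. Then the trace of the curve at $h(q)$ is $\pm2\cos\a$.
\end{lemma}
{\it Proof}.
We have $T^{n_k}q \to q$ if and only if $e^{2in_k\a} \to 1$. In particular
$h(q)$ is recurrent and not fixed. If its trace were $\pm2$, every regular
function would be a polynomial in $n$ along $T^nh(q)$, and recurrence would
force the orbit to be a point. So $h(q)$ has an angle $\a'$ and a free flow
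orbit, which is locally closed. Hence $e^{2in_k\a'} \to 1$ if and only if
$e^{2in_k\a} \to 1$. It follows that $\a'$ is real and that
$e^{2in\a} \mapsto e^{2in\a'}$ extends to a continuous automorphism of the
circle. Thus $\a' \equiv \pm\a$ modulo $\pi$. \qed

\noindent{\it Proof of Theorem $\ref{thm:main2}$}.
By Korkmaz \cite{Korkmaz}, for $N \ge 5$ every isomorphism between
finite-index subgroups of the extended mapping class group of the
$N$-punctured sphere is the conjugation by an element of that group. After
permuting the $a_i'$, we may therefore assume that the homeomorphism $h$
commutes with $\G_N$.

Choose any three punctures and a disk containing exactly these. Choose the
generators so that they belong to $M_1$, $M_2$, $M_3$, and put
\[
x = \Tr M_2M_3, \qquad y = \Tr M_3M_1, \qquad c = \Tr M_1M_2M_3.
\]
These are the traces of three essential simple closed curves, the last one
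because $N \ge 5$. Restriction to the disk maps a level set of $c$ to the
surface $\Sol(\th)$ given by (\ref{eqn:theta}) with $a_4 = c$, and there
$x = x_1$, $y = x_2$. With suitable orientations, the Dehn twists of $x$ and
$y$ project to the twists of Section \ref{sec:cubic}. The flows then project
to the flows of that section. Indeed, for real irrational $\a$ the multiples
of $2\a$ are dense in $\R/2\pi\Z$, and the general case follows by analytic
continuation. Thus the function $P$ of Corollary \ref{cor:two} satisfies
\begin{equation} \label{eqn:Delta}
\begin{array}{c}
(4-x^2)(4-y^2)P^2 = \Delta_a(x,y,c), \\[2mm]
\Delta_a := (xy-\th_3)^2-4(x^2+y^2-\th_1x-\th_2y+\th_4).
\end{array}
\end{equation}

The map $(x,y,c) : X(a) \to \C^3$ is dominant. For a general point of
$\Sol(\th)$ comes from a triple $(M_1,M_2,M_3)$, and a general matrix is a
product of $N-3 \ge 2$ matrices with prescribed traces. So this map has a
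holomorphic section near a general point of $(-2,2)^3$. Let $\Sigma$ be the
image of a small real box under the section. We may assume that
$xyc\,\Delta_a \ne 0$ on $\Sigma$, and that $c$ avoids the finitely many
values for which $M_4,\dots,M_N$ can be simultaneously diagonal. Then all
three flows are free along $\Sigma$. Lemma \ref{lem:rotation} and continuity
give constant signs such that
\[
(x,y,c) \circ h = (\ve_1x,\ve_2y,\ve_3c) \qquad \mbox{on } \Sigma.
\]

Let $p \in \Sigma$ be a point where the angles of $x$ and $y$ are rational.
Neither twist fixes $p$, so neither fixes $h(p)$, and both flows are free at
$h(p)$. Corollary \ref{cor:two} applies with $n'=n$ and $m'=m$, and gives
$L(P^2s) = P'^2L(s)$. Comparing the eigenvalues of the two multiplications,
as $\R$-linear maps, we get $P'^2 = P^2$ or $P'^2 = \ol{P}^2$. Such points
$p$ are dense in $\Sigma$. So by (\ref{eqn:Delta}) the polynomial
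$\Delta_{a'}(\ve_1x,\ve_2y,\ve_3c)$ equals $\Delta_a(x,y,c)$ or
$\Delta_{\ol{a}}(x,y,c)$.

The coefficients of $xc$, $yc$ and $xyc$ in $\Delta_a$ are $4a_1$, $4a_2$
and $-2a_3$. Hence, for every triple of punctures, either $a_i'^2 = a_i^2$
for all three indices or $a_i'^2 = \ol{a}_i^2$ for all three. Any two
indices with non-real $a_i^2$ lie in a common triple, so one alternative
holds for all indices at once. \qed

\begin{thebibliography}{99}
\bibitem{Cantat} S.~Cantat, {\it Bers and H\'enon, Painlev\'e and
Schr\"odinger}, Duke Math. J. {\bf 149} (2009), 411--460.
\bibitem{CL} S.~Cantat and F.~Loray, {\it Dynamics on character varieties
and Malgrange irreducibility of Painlev\'e VI equation}, Ann. Inst. Fourier
{\bf 59} (2009), 2927--2978.
\bibitem{Goldman} W.~M.~Goldman, {\it Invariant functions on Lie groups and
Hamiltonian flows of surface group representations}, Invent. Math. {\bf 85}
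(1986), 263--302.
\bibitem{Il} Yu.~S.~Ilyashenko, {\it The topology of phase portraits of
analytic differential equations in the complex projective plane}, Trudy Sem.
Petrovsk. {\bf 4} (1978), 83--136.
\bibitem{IIS1} M.~Inaba, K.~Iwasaki and M.-H.~Saito, {\it Dynamics of the
sixth Painlev\'e equation}, S\'emin. Congr. {\bf 14}, Soc. Math. France,
2006, 103--167.
\bibitem{IIS2} M.~Inaba, K.~Iwasaki and M.-H.~Saito, {\it Moduli of stable
parabolic connections, Riemann-Hilbert correspondence and geometry of
Painlev\'e equation of type VI, Part I}, Publ. Res. Inst. Math. Sci.
{\bf 42} (2006), 987--1089.
\bibitem{IU1} K.~Iwasaki and T.~Uehara, {\it An ergodic study of Painlev\'e
VI}, Math. Ann. {\bf 338} (2007), 295--345.
\bibitem{IU2} K.~Iwasaki and T.~Uehara, {\it Singular cubic surfaces and the
dynamics of Painlev\'e VI}, arXiv:0909.5269.
\bibitem{Korkmaz} M.~Korkmaz, {\it Automorphisms of complexes of curves on
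punctured spheres and on punctured tori}, Topology Appl. {\bf 95} (1999),
85--111.
\bibitem{Nakai} I.~Nakai, {\it Separatrices for non solvable dynamics on
$(\C,0)$}, Ann. Inst. Fourier {\bf 44} (1994), 569--599.
\bibitem{Okamoto} K.~Okamoto, {\it Studies on the Painlev\'e equations I},
Ann. Mat. Pura Appl. {\bf 146} (1987), 337--381.
\bibitem{Ramirez} V.~Ram\'{\i}rez, {\it The utmost rigidity property for
quadratic foliations on $\P^2$ with an invariant line}, arXiv:1410.5840.
\bibitem{Ratner} M.~Ratner, {\it Rigidity of horocycle flows}, Ann. of Math.
{\bf 115} (1982), 597--614.
\bibitem{RR} J.~Rebelo and R.~Roeder, {\it Questions about the dynamics on a
natural family of affine cubic surfaces}, arXiv:2307.10962.
\bibitem{RS} P.~Roffelsen and A.~Stokes, {\it On monodromy of monodromy
surfaces}, arXiv:2608.25594.
\bibitem{Sh} A.~A.~Shcherbakov, {\it Topological and analytic conjugacy of
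noncommutative groups of germs of conformal mappings}, Trudy Sem. Petrovsk.
{\bf 10} (1984), 170--196.
\end{thebibliography}
\end{document}
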